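\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[A short proof of the Chen--Cheng estimate]
{A short proof of the Chen--Cheng estimate for the first eigenvalue of the
Jacobi operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the upper bound of Chen and Cheng for
the first eigenvalue of the Jacobi operator on a compact, non-totally
umbilical hypersurface with constant mean curvature in $S^{n+1}(1)$. An
explicit power of the norm of the traceless second fundamental form is a
pointwise subsolution of the relevant eigenvalue equation. One application of
the maximum principle then gives both the bound and its equality case, for all
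dimensions and all values of the mean curvature at once.
\end{abstract}
\maketitle

\section{Introduction}

\noindent
Let $M$ be a compact connected manifold of dimension $n\geq2$ without
boundary, and let $\varphi:M\to S^{n+1}(1)$ be an immersion into the unit
sphere with unit normal $N$. Its mean curvature $H$ is constant exactly when
the area is stationary under volume-preserving variations. In that case the
second variation in the direction $fN$ is $-\int_MfJf$, where
$$
J=\Delta+S+n
$$
is the Jacobi operator and $S$ is the squared length of the second fundamental
form (cf.\ \cite{bce}). We are concerned with its first eigenvalue
$$
\lambda_1^J=\inf_{f\not\equiv0}\frac{-\int_MfJf}{\int_Mf^2},
$$
which equals $-n(1+H^2)$ if $\varphi$ is totally umbilical.

\vskip2mm
\noindent
For minimal hypersurfaces which are not totally geodesic, Simons \cite{s}
obtained $\lambda_1^J\leq-2n$. Wu \cite{w} and Perdomo \cite{p} showed that
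equality characterizes the Clifford tori. For $H\neq0$, Al\'ias, Barros and
Brasil \cite{abb} proved that, unless $\varphi$ is totally umbilical,
$$
\lambda_1^J\leq-2n(1+H^2)+\frac{n(n-2)|H|}{\sqrt{n(n-1)}}\max_M\sqrt{S-nH^2}.
$$
Chen and Cheng \cite{cc} then found the following bound in terms of $n$ and
$H$ alone. For related work on singular hypersurfaces, see \cite{z} and
\cite{dpt}.

\begin{theorem}[Chen and Cheng]
Suppose that $\varphi:M\to S^{n+1}(1)$ has constant mean curvature $H$ and is
not totally umbilical.
\begin{enumerate}
\item Assume that $2\leq n\leq4$, or that $n\geq5$ and
$n^2H^2<\frac{16(n-1)}{n(n-4)}$. Then
$$
\lambda_1^J\leq-n(1+H^2)
-\frac{n\bigl(\sqrt{4(n-1)+n^2H^2}-(n-2)|H|\bigr)^2}{4(n-1)}.
$$
For $H=0$, equality holds exactly when $\varphi$ is a Clifford torus
$S^m(\sqrt{m/n})\times S^{n-m}(\sqrt{(n-m)/n})$, $1\leq m\leq n-1$.
For $H\neq0$, it holds exactly when $\varphi$ is
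$S^1(r)\times S^{n-1}(\sqrt{1-r^2})$, where $\frac1n<r^2<1$ if $n\leq4$ and
$\frac1n<r^2<\frac{n}{(n-2)^2}$ if $n\geq5$.
\item Assume that $n\geq5$ and $n^2H^2\geq\frac{16(n-1)}{n(n-4)}$. Then
$$
\lambda_1^J\leq-2(n-1)(1+H^2)+\frac{(n-2)^4}{8(n-1)}H^2,
$$
with equality exactly when $\varphi$ is
$S^1(\frac{\sqrt n}{n-2})\times S^{n-1}(\frac{\sqrt{(n-1)(n-4)}}{n-2})$.
\end{enumerate}
\end{theorem}

\begin{remark}
We say that $\varphi$ \emph{is} a given product of spheres if, after a rigid
motion, it is a Riemannian covering of that product. For an embedding this
means an isometry. For immersions coverings must be allowed, since running
several times around a circle factor does not change $\lambda_1^J$.
\end{remark}

\noindent
The purpose of this paper is to simplify the proof. Put $u=\sqrt{S-nH^2}$. In
\cite{cc}, the function $(u^2+\varepsilon)^\alpha$ is inserted in the Rayleigh
quotient, a fraction $\beta$ of the Laplacian term is integrated by parts,
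$\varepsilon$ is sent to zero, and $(\alpha,\beta)$ is chosen under a
nonlinear constraint. Surfaces are treated separately there, and the case
$H=0$ is quoted from \cite{w}.

We observe that the estimate already holds pointwise. If $-\Lambda$ denotes
the bound in Theorem 1.1, then for an explicit exponent $\theta$,
$$
Ju^\theta\geq\Lambda u^\theta\qquad\text{wherever }u>0.
$$
So it suffices to look at the maximum of $u^\theta$ divided by the first
eigenfunction, and this maximum cannot occur at an umbilical point. No
integration, regularization or second parameter is needed, and the cases $n=2$
and $H=0$ are included. Beyond the basic equations of a hypersurface, we quote
only Simons' formula, the positivity of the first eigenfunction and Hopf's
maximum principle.

\begin{remark}
The ideas of taking a power of $u$ and completing a square are from \cite{cc},
where $2\alpha(1-\beta)$ plays the role of our $\theta$. Bounding a first
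eigenvalue by a pointwise inequality goes back to Barta \cite{b}. For $H=0$
our exponent is $1$, and the argument is essentially the maximum principle
argument of Perdomo \cite{p}. The facts in Section 2 are classical and are
also used in \cite{cc}; we prove the two lemmas for completeness.
\end{remark}

\section{Preliminaries}

\noindent
From now on $\varphi$ is as in Theorem 1.1, and $N$ is chosen so that
$H\geq0$. Let $A=(h_{ij})$ be the shape operator and
$k_1\leq\dots\leq k_n$ its eigenvalues. With $\mu_i=k_i-H$ we have
$\sum\mu_i=0$ and $\sum\mu_i^2=u^2$. The function $u$ is continuous on $M$ and
smooth on the non-empty open set $U=\{u>0\}$. Put
$$
c=n(1+H^2),\qquad a=\frac{n(n-2)H}{\sqrt{n(n-1)}},
$$
so that $J=\Delta+u^2+c$. Let $b$ be the positive root of $c-ax-x^2$, that is,
\begin{equation}\label{b}
b=\sqrt{\frac{n}{4(n-1)}}\,\Bigl(\sqrt{4(n-1)+n^2H^2}-(n-2)H\Bigr).
\end{equation}
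Simons' formula for constant mean curvature (\cite{s}, \cite{ns}) is
$$
\tfrac12\Delta S=|\nabla A|^2+nS-n^2H^2+nH\sum_ik_i^3-S^2.
$$
On substituting $k_i=\mu_i+H$, it becomes
\begin{equation}\label{simons}
\tfrac12\Delta u^2=|\nabla A|^2+P+u^2(c-au-u^2),
\qquad P:=nH\sum_i\mu_i^3+au^3.
\end{equation}
The first two terms on the right are estimated by the inequalities of Schoen,
Simon and Yau \cite{ssy} and of Okumura \cite{o}.

\begin{lemma}\label{ineq}
At each point of $U$ we have $|\nabla A|^2\geq(1+\frac2n)|\nabla u|^2$ and
$P\geq0$. Moreover, $P=0$ at such a point if and only if $H=0$ or
$k_1<k_2=\dots=k_n$.
\end{lemma}

\begin{proof}
If $x_1+\dots+x_n=0$, then $x_k^2\leq(n-1)\sum_{i\neq k}x_i^2$, that is,
\begin{equation}\label{cs}
x_k^2\leq\frac{n-1}{n}\sum_ix_i^2.
\end{equation}
Diagonalize $A$ at the point. The components $h_{ijk}$ of $\nabla A$ are
symmetric by the Codazzi equations, and $\sum_ih_{iik}=0$. From
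$u\nabla_ku=\sum_i\mu_ih_{iik}$ we get $|\nabla u|^2\leq\sum_{i,k}h_{iik}^2$.
Hence, by \eqref{cs},
$$
|\nabla A|^2\geq3\sum_{i,k}h_{iik}^2-2\sum_kh_{kkk}^2
\geq\Bigl(1+\frac2n\Bigr)\sum_{i,k}h_{iik}^2
\geq\Bigl(1+\frac2n\Bigr)|\nabla u|^2.
$$
Next let $\tau=u/\sqrt{n(n-1)}$. By \eqref{cs}, $\mu_i\geq-(n-1)\tau$, so
$$
0\leq\sum_i\bigl(\mu_i+(n-1)\tau\bigr)(\mu_i-\tau)^2
=\sum_i\mu_i^3+(n-2)\tau u^2,
$$
and $P$ is $nH$ times this sum. The sum vanishes exactly when each $\mu_i$ is
$\tau$ or $-(n-1)\tau$. As $\sum\mu_i=0$, this is equivalent to
$k_1<k_2=\dots=k_n$.
\end{proof}

\noindent
Since $\frac12\Delta u^2=u\Delta u+|\nabla u|^2$, we obtain the usual Simons
inequality
\begin{equation}\label{si}
u\Delta u\geq\frac2n|\nabla u|^2+u^2(c-au-u^2)\qquad\text{on }U.
\end{equation}

\begin{example}\label{ex}
For $1\leq m\leq n-1$ and $0<r<1$, let
$T_m(r)=S^m(r)\times S^{n-m}(\sqrt{1-r^2})$ and $\kappa=r/\sqrt{1-r^2}$.
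On $T_m(r)$ we have $\nabla A=0$. For one choice of normal, the principal
curvatures are $-1/\kappa$ and $\kappa$, with multiplicities $m$ and $n-m$.
Thus
$$
nH=(n-m)\kappa-\frac m\kappa=\frac{nr^2-m}{r\sqrt{1-r^2}}
$$
is strictly increasing in $r$, and it vanishes at the Clifford torus
$r^2=\frac mn$. For $m=1$, $n\geq5$ and $r^2=\frac n{(n-2)^2}$, we get $H>0$
and $n^2H^2=\frac{16(n-1)}{n(n-4)}$.
\end{example}

\noindent
The next lemma is the borderline case of the classical pinching theorems
(cf.\ \cite{l}, \cite{cn}, \cite{ac}).

\begin{lemma}\label{rigid}
We have $u\equiv b$ if and only if $\varphi$ is a Clifford torus (when $H=0$)
or $T_1(r)$ with $r^2>\frac1n$ (when $H>0$).
\end{lemma}

\begin{proof}
On these products $\nabla A=0$, $P=0$ and $u$ is a positive constant, so
\eqref{simons} gives $u=b$.

Conversely, if $u\equiv b$, then \eqref{simons} gives $\nabla A=0$ and $P=0$.
The principal curvatures are then constant and their eigenbundles are
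parallel, so the Gauss equation gives $1+k_ik_j=0$ whenever $k_i\neq k_j$.
Hence there are exactly two of them, $-1/\kappa<0<\kappa$. Let $E$ be the
eigenbundle of $-1/\kappa$, let $m$ be its rank, and put
$\xi=N+\kappa\varphi$. For a tangent vector $X$ and a section $Y$ of $E$,
differentiation in $\mathbb R^{n+2}$ gives
$$
D_XY=\nabla_XY-\kappa^{-1}\langle X,Y\rangle\xi,\qquad
D_X\xi=\kappa X-AX\in E.
$$
So $E\oplus\mathbb R\xi$ is a fixed $(m+1)$-dimensional subspace. The
projection of $\varphi$ onto it has constant length
$r=\kappa/\sqrt{1+\kappa^2}$. Thus $\varphi$ is a local isometry into
$T_m(r)$, and it is a covering because $M$ is compact. If $H=0$, then
$r^2=\frac mn$. If $H>0$, then $P=0$ forces $m=1$ by Lemma \ref{ineq}, and
$r^2>\frac1n$ by Example \ref{ex}.
\end{proof}

\section{Proof of Theorem 1.1}

\noindent
Define
$$
t=\frac{n-2}{4}\,a,\qquad s=\max\{b,t\},\qquad\theta=\frac{2s}{2s+a}.
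$$
Then $0<\theta\leq1$, and $\theta\geq\frac{n-2}n$ because $s\geq t$. The
exponent $\theta$ is chosen so that the polynomial
$$
q(x)=c+x^2+\theta(c-ax-x^2)
$$
satisfies $q'(s)=0$. Hence $q(x)=\Lambda+(1-\theta)(x-s)^2$, where
$\Lambda:=q(s)$. By the chain rule and \eqref{si}, we have on $U$
\begin{equation}\label{key}
\frac{Ju^\theta}{u^\theta}
=\theta\frac{\Delta u}{u}+\theta(\theta-1)\frac{|\nabla u|^2}{u^2}+u^2+c
\geq\Lambda+R,
\end{equation}
where
$$
R=\theta\Bigl(\theta-\frac{n-2}{n}\Bigr)\frac{|\nabla u|^2}{u^2}
+(1-\theta)(u-s)^2\geq0.
$$
We claim that
\begin{equation}\label{claim}
\lambda_1^J\leq-\Lambda,\quad
\text{with equality if and only if $u\equiv b$ and $s=b$.}
\end{equation}

Suppose that $\lambda_1^J+\Lambda\geq0$. Take $\rho>0$ with
$J\rho=-\lambda_1^J\rho$ and put $w=u^\theta/\rho$. By \eqref{key}, on $U$,
\begin{equation}\label{div}
\operatorname{div}(\rho^2\nabla w)=\rho\,Ju^\theta-u^\theta J\rho
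\geq\rho\,u^\theta(\lambda_1^J+\Lambda+R)\geq0.
\end{equation}
The set where the continuous function $w$ attains its maximum over $M$ is
non-empty, closed and contained in $U$. It is open by Hopf's maximum principle
\cite[Theorem 3.5]{gt}, which says that a solution of
$\Delta w+\langle Z,\nabla w\rangle\geq0$, with $Z$ a smooth vector field, is
constant near an interior maximum point. So $w$ is constant and $U=M$. Now
\eqref{div} gives $\lambda_1^J+\Lambda=0$ and $R\equiv0$. This proves the
inequality in \eqref{claim}, and shows that equality implies $U=M$ and
$R\equiv0$.

Assume that equality holds, and note that $\lambda_1^J=-(c+u^2)$ whenever $u$
is constant. If $a>0$, then $\theta<1$ and $R\equiv0$ gives $u\equiv s$. Thus
$c+s^2=q(s)$, which means that $s=b$. If $a=0$, then $s=b$ and $\theta=1$, and
$R\equiv0$ gives $\nabla u=0$. Thus $c+u^2=q(b)=c+b^2$, and $u\equiv b$.
Conversely, if $u\equiv b=s$, then $\lambda_1^J=-(c+b^2)=-\Lambda$. This
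proves \eqref{claim}.

\vskip2mm
It remains to read off the constants. Since
$(n+2)(n-2)^3=n^3(n-4)+16(n-1)$, we have
\begin{equation}\label{threshold}
c-at-t^2=c-\frac{n^2-4}{16}a^2
=n\Bigl(1-\frac{n(n-4)}{16(n-1)}\,n^2H^2\Bigr).
\end{equation}
Therefore $t<b$ in case (1) of the theorem and $t\geq b$ in case (2).

In case (1), $s=b$ and $\Lambda=q(b)=c+b^2$, which gives the stated bound by
\eqref{b}. By \eqref{claim}, equality holds exactly for the hypersurfaces of
Lemma \ref{rigid}. For $n\geq5$ and $H>0$, Example \ref{ex} turns the
assumption on $H$ into $r^2<\frac n{(n-2)^2}$.

In case (2), $s=t$ and $\theta=\frac{n-2}n$, so
$$
\Lambda=q(0)-(1-\theta)t^2=\frac{2(n-1)}{n}\,c-\frac2n\,t^2
=2(n-1)(1+H^2)-\frac{(n-2)^4}{8(n-1)}H^2.
$$
Equality holds exactly when $u\equiv b$ and $t=b$. By Lemma \ref{rigid},
\eqref{threshold} and Example \ref{ex}, this says that $\varphi$ is $T_1(r)$
with $r^2=\frac n{(n-2)^2}$, for which $1-r^2=\frac{(n-1)(n-4)}{(n-2)^2}$.
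Theorem 1.1 is proved.\hfill$\square$

\end{document}
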